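\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand\N{\mathbb{N}}
\newcommand\R{\mathbb{R}}
\newcommand\T{\mathbb{T}}
\newcommand\Z{\mathbb{Z}}
\newcommand\cont{\mathfrak{c}}
\newcommand\TT{\mathscr{T}}

\title{Markov's potential density problem for abelian topological groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Call a subset $S$ of an abelian topological group $G$ potentially dense if it is dense in some coarser Hausdorff group topology. For discrete $G$, this is Markov's notion from 1946. We characterize the potentially dense subsets of every abelian group with a countable network, in particular of every Polish abelian group, by a covering condition involving only characters and multiples.

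For a subset $S$ of a separable abelian group, we prove that the following are equivalent:
\begin{itemize}
\item[(i)] $S$ is dense in a coarser minimally almost periodic Hausdorff group topology;
\item[(ii)] $S$ is dense in a coarser extremely amenable Hausdorff group topology;
\item[(iii)] $S$ satisfies the covering condition with no characters.
\end{itemize}
Thus every separable minimally almost periodic abelian group has a coarser extremely amenable Hausdorff group topology. We also show that every non-precompact abelian group with a countable network has a uniformly discrete potentially dense subset. For such groups, this strengthens the Prodanov--Stoyanov theorem.
\end{abstract}

\maketitle

All groups are abelian. Topological groups are Hausdorff, but a group topology need not be Hausdorff unless we say so. We write $\N$ for the positive integers, $\T$ for the circle group and $\Z(n)$ for $\Z/n\Z$. Note that $0\nmid n$ for all $n\in\N$. For a subset $A$ of a group, $nA=\{na:a\in A\}$, while $A_{(j)}=A+\dots+A$ with $j$ summands.

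Let $G$ be a topological group. A \emph{neighbourhood} is a neighbourhood of $0$, and $\widehat G$ is the group of continuous characters of $G$. For a subgroup $X$ of $\widehat G$, the \emph{$X$-topology} is the coarsest topology making all members of $X$ continuous. The $\widehat G$-topology is the \emph{Bohr topology}. The group $G$ is
\begin{itemize}
\item[(i)] \emph{minimally almost periodic} if $\widehat G=0$;
\item[(ii)] \emph{extremely amenable} if each continuous action of $G$ on a non-empty compact Hausdorff space has a fixed point.
\end{itemize}
The second property implies the first, and it passes to dense subgroups \cite{Pe}.

On each group we fix a translation-invariant, finitely additive probability measure $\mu$ defined on all subsets. A set $A$ is \emph{null} if $\mu(A)=0$. If $A$ is not null, then finitely many translates of $A-A$ cover the group. Non-empty Bohr open sets are not null.

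\section{Introduction}

Markov \cite{Mar} asked which subsets of a group are dense in some Hausdorff group topology. For countable subsets of abelian groups, the answer was found by Dikranjan and Shakhmatov \cite{DSK}. In \cite{DS} they proved a theorem of Hewitt--Marczewski--Pondiczery type for larger sets: if $\tau$ is uncountable, $|G|\le 2^{2^\tau}$ and $|nS|\ge\tau$ for all $n\in\N$, then $S$ is dense in a precompact Hausdorff group topology on $G$.

Here we study Markov's problem for groups that already carry a topology. We call a subset of a topological group \emph{potentially dense} if it is dense in a \emph{coarser} Hausdorff group topology. Markov's setting is that of discrete groups. The topologies of \cite{DS,DSK} are built from characters, whereas a topological group may have no non-trivial characters. Even the existence of one strictly coarser Hausdorff group topology on a non-precompact abelian group is a major theorem, due to Prodanov and Stoyanov \cite{PS}.

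Theorem~\ref{main} solves the problem for all subsets of all groups with a countable network. This class contains the separable metrizable groups and the countable topological groups. The solution shows how far a non-precompact topology on such a group can be weakened: some uniformly discrete set becomes dense (Corollary~\ref{PS}).

The same criterion settles the topological version of a second problem, that of Comfort, Protasov and Remus on the existence of minimally almost periodic topologies. After the constructions in \cite{Ni,AHK}, the discrete case was solved by Gabriyelyan \cite{Ga} for countable groups and by Dikranjan and Shakhmatov \cite{DSM} in general. The condition is that each $nG$ be trivial or infinite. Theorem~\ref{minap} describes the subsets of a separable group that are dense in a coarser minimally almost periodic topology, and Corollary~\ref{CPR} describes the separable groups having such a topology. Simply replacing ``infinite'' by ``non-precompact'' in the discrete condition gives a wrong answer (Example~\ref{exP}).

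Glasner \cite{Gl} and Pestov \cite{Pe} asked whether minimally almost periodic monothetic, or abelian, groups must be extremely amenable. We prove that for separable groups this always becomes true after the topology is weakened (Corollary~\ref{GP}). Extremely amenable topologies on abstract countable groups were constructed in \cite{Gl,MT}.

The proofs build on three known ideas. Forcing sparse sequences to converge goes back to Markov and underlies the $T$-sequences of Zelenyuk and Protasov \cite{ZP}. F\o lner's theorem \cite{Fo} gives the necessity of our condition; it is also the classical tool behind the Prodanov--Stoyanov theorem. Fixed points come from concentration of measure, as in \cite{Gl}. What links them is Lemma~\ref{structure}. It splits the topology of an arbitrary abelian group into countably many pieces, in each of which every multiplication map is either Bohr continuous or uniformly far from being so.

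Our construction works in every infinite cardinality and gives a version of the theorem of \cite{DS} for topological groups (Corollary~\ref{HMP}). We do not obtain a criterion for all topological groups. Examples~\ref{exres} and~\ref{exgraph} show that further obstructions appear when there is no countable network.

\section{Making a given subset dense in a coarser topology}

Let $G$ be a topological group, $X$ a subgroup of $\widehat G$ and $m\ge0$ an integer. Consider the sets
$$
U+mB,
$$
where $U$ is a neighbourhood in $G$ and $B$ is a neighbourhood in the $X$-topology. They form a base at $0$ of a group topology $\TT_{X,m}$, which is coarser than the topology of $G$.

\begin{definition}
A \emph{frame} of $G$ consists of a countable subgroup $X$ of $\widehat G$, integers $m_k\ge0$ and $\TT_{X,m_k}$-neighbourhoods $V_k$ ($k\in\N$), subject to one condition: each non-zero element of $G$ lies outside some $\TT_{X,m_k}$-neighbourhood, for some $k$.

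For $k,n\in\N$ with $m_k\nmid n$, the \emph{thin sets of type $(k,n)$} are the sets
$$
\{x\in G: nx\in g+V_k\},\qquad g\in G.
$$
\end{definition}

\begin{definition}
Let $\tau$ be an infinite cardinal. A set $S\subseteq G$ is \emph{$\tau$-wide} for a given frame if, for every non-empty $X$-open set $O$, the set $S\cap O$ is non-empty and cannot be covered by fewer than $\tau$ thin sets of finitely many types. We say \emph{wide} for $\omega$-wide.
\end{definition}

The name is borrowed from \cite{DS}. Shrinking the sets $V_k$ preserves $\tau$-wideness. Three special cases explain the definition.

\begin{remark}\label{cases}
(i) Take $X=0$, all $m_k=0$ and all $V_k$ equal to one neighbourhood $V$. The thin sets are the sets $\{x:nx\in g+V\}$ with $n\in\N$ and $g\in G$. A set that is $\tau$-wide for such a frame will be called \emph{strongly $\tau$-wide}. In a discrete group, this means precisely that $|nS|\ge\tau$ for all $n\in\N$.

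(ii) If $X=0$, then $\TT_{X,m}$ is pulled back from $G/\overline{mG}$. The condition on a frame becomes $\bigcap_k\overline{m_kG}=\{0\}$.

(iii) If all $m_k=1$, there are no thin sets. The conditions say that $X$ separates points and that $S$ is dense in the precompact $X$-topology.
\end{remark}

\begin{theorem}\label{construction}
Let $G$ be a topological group of density at most $\tau$, and let $S\subseteq G$ be $\tau$-wide for some frame. Then $S$ is dense in a coarser Hausdorff group topology $\TT$, which is metrizable if $G$ is. If the frame has $X=0$, then $\TT$ can also be made extremely amenable.
\end{theorem}

We prove this in Section~\ref{proof}. The converse rests on the next result.

\begin{theorem}\label{necessity}
Suppose that a topological group $G$ has a countable network or is minimally almost periodic. Then $G$ has a frame whose thin sets have null closures. Every dense subset of $G$ is wide for this frame.
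\end{theorem}

\begin{proof}
Take $m_k$ and $V_k$ from Lemma~\ref{structure} below. If $\widehat G=0$, they form the required frame with $X=0$.

Suppose that $G$ has a countable network. For each $x\ne0$, Lemma~\ref{structure}(i) provides a set $N_x=U_x+m_{k(x)}B_x$ with $x\notin N_x-N_x$, where $U_x$ is a neighbourhood and $B_x$ a Bohr neighbourhood. Then $x+N_x$ contains $x$ in its interior and misses $N_x$. Since $G\setminus\{0\}$ is Lindel\"of, countably many of the sets $N_x$ have intersection $\{0\}$. Choose a countable subgroup $X$ of $\widehat G$ such that the corresponding sets $B_x$ are $X$-neighbourhoods and each $V_k$ is a $\TT_{X,m_k}$-neighbourhood. This gives the frame.

Let $S$ be dense, and let $O$ be a non-empty $X$-open set. The closure of $S\cap O$ contains $O$, so it is not null. Hence finitely many thin sets cannot cover $S\cap O$.
\end{proof}

\begin{theorem}\label{main}
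For a subset $S$ of a topological group $G$ with a countable network, the following are equivalent:
\begin{itemize}
\item[(i)] $S$ is dense in some coarser Hausdorff group topology on $G$;
\item[(ii)] $S$ is wide for some frame of $G$.
\end{itemize}
\end{theorem}

\begin{proof}
(i)$\to$(ii) Let $\TT$ be such a topology. The group $(G,\TT)$ has a countable network, so $S$ is wide for one of its frames by Theorem~\ref{necessity}. Refining $\TT$ keeps the members of $X$ continuous and refines each $\TT_{X,m}$. Therefore this is also a frame of $G$, with the same thin sets and the same $X$-open sets.

(ii)$\to$(i) Since $G$ is separable, Theorem~\ref{construction} applies with $\tau=\omega$.
\end{proof}

\begin{theorem}\label{minap}
For a subset $S$ of a separable topological group $G$, the following are equivalent:
\begin{itemize}
\item[(i)] $S$ is dense in a coarser minimally almost periodic Hausdorff group topology;
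\item[(ii)] $S$ is dense in a coarser extremely amenable Hausdorff group topology;
\item[(iii)] there are integers $m_k\ge0$ with $\bigcap_k\overline{m_kG}=\{0\}$ and neighbourhoods $U_k$ such that $S$ is not covered by finitely many sets of the form
$$
\{x\in G:nx\in g+U_k+m_kG\}\qquad(g\in G,\ k,n\in\N,\ m_k\nmid n).
$$
\end{itemize}
\end{theorem}

\begin{proof}
By Remark~\ref{cases}(ii), item (iii) says that $S$ is wide for a frame with $X=0$. So (iii)$\to$(ii) follows from Theorem~\ref{construction}, and (ii)$\to$(i) is clear. For (i)$\to$(iii), apply Theorem~\ref{necessity} to the coarser topology and transfer the frame to $G$ as in the preceding proof.
\end{proof}

The construction also reaches groups whose density exceeds $\tau$.

\begin{corollary}\label{HMP}
Suppose that the points of a topological group $G$ are separated by at most $2^\tau$ continuous homomorphisms into topological groups of density at most $\tau$. Suppose also that one of them maps $S\subseteq G$ onto a strongly $\tau$-wide subset of its target. Then $S$ is dense in a coarser extremely amenable Hausdorff group topology on $G$.
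\end{corollary}

\begin{proof}
The homomorphisms define a continuous monomorphism $\pi$ into the product $H$ of their targets. By the Hewitt--Marczewski--Pondiczery theorem, $H$ has density at most $\tau$. The set $\pi(S)$ is strongly $\tau$-wide in $H$, so it is dense in a coarser extremely amenable Hausdorff group topology on $H$. The subgroup $\pi(G)$ is dense in this topology, hence extremely amenable. Pull its topology back to $G$.
\end{proof}

\section{Consequences for Markov's potential density}

A set $S$ is \emph{uniformly discrete} if $(S-S)\cap V\subseteq\{0\}$ for some neighbourhood $V$.

\begin{corollary}\label{PS}
A topological group with a countable network is non-precompact if and only if it has an infinite, uniformly discrete, potentially dense subset.
\end{corollary}

\begin{proof}
Uniformly discrete subsets of precompact groups are finite. Conversely, let $G$ be non-precompact. Then it has a null symmetric neighbourhood $V$.

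Take the frame from Theorem~\ref{necessity} and a countable dense set $D$. List as $A_1,A_2,\dots$ the thin sets whose parameter $g$ lies in $D$. List as $O_1,O_2,\dots$ the non-empty members of a countable base of the $X$-topology, repeating each infinitely often. Since $O_i$ is not null, we can recursively choose
$$
s_i\in O_i\setminus\Bigl(\bigcup_{j\le i}A_j\cup\bigcup_{j<i}(s_j+V)\Bigr).
$$
The set $S=\{s_i:i\in\N\}$ is infinite and uniformly discrete.

Replace each $V_k$ by a $\TT_{X,m_k}$-neighbourhood $V_k'$ with $V_k'+V_k'\subseteq V_k$. Every thin set of the new frame lies in some $A_j$. Hence $S$ is wide for the new frame, and Theorem~\ref{main} applies.
\end{proof}

In particular, such a group has a strictly coarser Hausdorff group topology, which is the conclusion of the Prodanov--Stoyanov theorem.

\begin{corollary}\label{GP}
Every separable minimally almost periodic group has a coarser extremely amenable Hausdorff group topology. A subset of such a group is potentially dense if and only if it satisfies Theorem~\ref{minap}(iii).
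\end{corollary}

\begin{proof}
All coarser group topologies are minimally almost periodic. Apply Theorem~\ref{minap} to the whole group and to the subset, respectively.
\end{proof}

Let $E(G)$ be the set of integers $m\ge0$ for which there is a neighbourhood $U$ such that no subgroup $nG$ with $m\nmid n$ is covered by finitely many translates of $U+mG$.

\begin{corollary}\label{CPR}
A separable group $G$ has a coarser minimally almost periodic Hausdorff group topology if and only if $\bigcap_{m\in E(G)}\overline{mG}=\{0\}$.
\end{corollary}

\begin{proof}
If $S=G$ satisfies Theorem~\ref{minap}(iii), then every $m_k$ belongs to $E(G)$. This proves necessity.

Conversely, list $E(G)$ as $m_1,m_2,\dots$, with repetitions allowed. Choose $U_k$ so that $U_k-U_k$ witnesses $m_k\in E(G)$. Let $A$ be one of the sets displayed in Theorem~\ref{minap}(iii). If $A$ were not null, finitely many translates of $A-A$ would cover $G$. Then finitely many translates of $U_k-U_k+m_kG$ would cover $nG$, which is impossible. So all these sets are null, and finitely many of them cannot cover $G$.
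\end{proof}

For divisible groups, only the two extreme cases of Remark~\ref{cases} are needed.

\begin{corollary}
Let $G$ be a separable group in which $nG$ is dense for every $n\in\N$. A subset of $G$ is potentially dense if and only if it is strongly wide or is dense in a coarser precompact Hausdorff group topology.
\end{corollary}

\begin{proof}
Sufficiency follows from Theorem~\ref{construction}. Let $S$ be dense in a coarser Hausdorff group topology $\TT$, and apply Lemma~\ref{structure} to $(G,\TT)$. If some $m_k=0$, then $S$ is strongly wide by item (ii) of that lemma. Otherwise, each $m_kG$ is totally bounded and dense in the topology $\TT_{m_k}$ of the lemma. Thus each $\TT_{m_k}$ is totally bounded, and so is $\TT$ by item (i).
\end{proof}

\begin{corollary}
A subset of a non-zero separable complete locally convex space is potentially dense if and only if it is not relatively compact. In that case the topology can be chosen extremely amenable.
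\end{corollary}

\begin{proof}
Compact sets are closed in every coarser Hausdorff topology. If $S$ is not relatively compact, there is a convex symmetric neighbourhood $V$ such that finitely many translates of $V$ do not cover $S$. Each set $\{x:nx\in g+V\}$ lies in a translate of $V$, so $S$ is strongly wide.
\end{proof}

For instance, an orthonormal basis of $\ell^2$ is potentially dense. It converges to $0$ in the Bohr topology, so it is dense in no coarser precompact Hausdorff group topology. This cannot happen for countable subsets of discrete groups \cite{DSK}.

For discrete groups, the hypothesis of \cite{DS} also yields topologies at the opposite extreme from precompact ones.

\begin{corollary}
Let $\tau$ be infinite, and let $S$ be a subset of a discrete group $G$. If $|G|\le2^{2^\tau}$ and $|nS|\ge\tau$ for all $n\in\N$, then $S$ is dense in an extremely amenable Hausdorff group topology.
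\end{corollary}

\begin{proof}
Choose $S_0\subseteq S$ of size $\tau$ with $|nS_0|=\tau$ for all $n$. Embed the subgroup generated by $S_0$ in a discrete divisible group of size $\tau$, and extend this embedding to a homomorphism on $G$. The image of $S$ is strongly $\tau$-wide. Since $G$ embeds algebraically in $\T^{2^\tau}$, Corollary~\ref{HMP} applies.
\end{proof}

Our first example shows how characters and positive integers $m_k$ work together.

\begin{example}\label{exP}
Let $P=\prod_{n\in\N}P_n$, where $P_n$ is the discrete direct sum of countably infinitely many copies of $\Z(n)$. Every neighbourhood in $P$ contains some $nP$.

(a) No multiple $nG$ of the Polish group $G=\T\times P$ is precompact. Nevertheless, $0\notin E(G)$, and $\T\times\{0\}\subseteq mG$ for all $m\ge1$. So $G$ has no coarser minimally almost periodic Hausdorff group topology.

(b) In $G=\R\times P$, let $S=[0,1]\times P$. Let $X$ be generated by the character $(x,p)\mapsto e^{2\pi ix}$, and put $m_k=k!$ and $V_k=\{(x,p):p_{k!}=0\}$. This is a frame, since the natural maps to $\R/k!\Z$ and to $P_1,\dots,P_k$ are $\TT_{X,m_k}$-continuous. For each non-empty $X$-open $O$, the set $S\cap O$ contains a fibre $\{x\}\times P$. Every thin set meets this fibre within a coset of a subgroup of infinite index, and finitely many such cosets cannot cover it. Hence $S$ is potentially dense.

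No frame with $X=0$ shows this. Indeed, some $m_k$ would have to be $0$, while for every neighbourhood $V$ some $nS$ is covered by finitely many translates of $V$.
\end{example}

Next we show that arbitrary groups $X$ cannot be allowed in Theorem~\ref{construction}.

\begin{example}\label{exres}
Let $K=\Z(3)^\cont$. Being homeomorphic to $\{0,1\}^\cont$, it has a countable dense subset $D$ that does not contain two disjoint dense subsets \cite{ASTTW}. Enumerate $D$ injectively as $\{d_b:b\in P_2\}$. In the separable locally compact group $G=K\times P_2$, put $S=\{(d_b,b):b\in P_2\}$. The data $X=\widehat K$, $m_k=2$ and $V_k=K\times\{0\}$ satisfy all conditions for $S$ to be wide, except that $X$ is uncountable.

In a coarser Hausdorff group topology, $K$ keeps its topology. The projections $x\mapsto4x$ onto $K$ and $x\mapsto3x$ onto $P_2$ remain continuous. If $S$ were dense, two disjoint non-empty open subsets of $P_2$ would give two disjoint dense subsets of $D$. So $S$ is not potentially dense.
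\end{example}

Finally, the separation hypothesis of Corollary~\ref{HMP} cannot be replaced by the bound $|G|\le 2^{2^\tau}$ that suffices for discrete groups. We make no claim of novelty for the group below.

\begin{example}\label{exgraph}
For each $n\in\N$ there is an uncountably chromatic graph $\Gamma_n$ of size $\omega_1$ with no odd cycle of length less than $n$ \cite{EH}. Take these graphs disjoint. Let $H$ be the vector space over $\Z(2)$ whose basis consists of their vertices and one more element $a$. For each edge $xy$ of $\Gamma_n$, give $x+y+a$ the weight $1/n$. Let $\|z\|$ be the infimum of $1$ and the total weights of all representations of $z$ as a sum of such elements.

If $z$ involves a vertex of $\Gamma_n$, then $\|z\|\ge1/n$. A representation of $a$ uses an odd number of edges and has all degrees even. It therefore contains an odd cycle, so $\|a\|=1$. Thus $\|\cdot\|$ makes $H$ a metrizable group.

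Let $U$ be a neighbourhood in a coarser separable group topology on $G=H\times\Z$. Countably many translates of $U$ cover $G$, so each $\Gamma_n$ has an edge $xy$ with $x+y\in U-U$. For large $n$ we also have $x+y+a\in U$, whence $a\in U+U-U$. So the topology is not Hausdorff. Consequently the countable, strongly wide set $\{0\}\times\Z$ is not potentially dense, although $|G|=\omega_1$.
\end{example}

\section{Technical lemmas}

The first lemma is a form of F\o lner's theorem \cite{Fo}. We include a proof of the version we need.

\begin{lemma}\label{Folner}
Let $A$ be a non-null subset of a topological group $G$, and let $U$ be a neighbourhood. Then $A-A+A-A+U$ contains a Bohr neighbourhood.
\end{lemma}

\begin{proof}
Take a symmetric neighbourhood $V$ with $V_{(4)}\subseteq U$. Take a uniformly continuous $f:G\to[0,1]$ that equals $1$ on $A$ and vanishes outside $A+V$. The form $\int f_1\overline{f_2}\,d\mu$ on bounded uniformly continuous functions defines a Hilbert space, on which translations give a continuous unitary representation $\rho$. Put
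$$
\varphi(g)=\int f(x+g)f(x)\,d\mu(x),\qquad E=\{g:\varphi(g)>0\}\subseteq A-A+V_{(2)}.
$$

Split the Hilbert space into the closed span of the eigenvectors of $\rho$ and its orthogonal complement. Correspondingly, $\varphi=\varphi_1+\varphi_2$. Here $\varphi_1=\sum a_\chi\chi$ is a uniformly convergent sum of continuous characters with $a_\chi\ge0$. Since constants are invariant, $\varphi_1(0)\ge\mu(A)^2>0$.

The representation $\rho_2$ on the complement has no non-zero finite-dimensional subrepresentation. Hence $\rho_2\otimes\overline{\rho_2}$ has no non-zero invariant vector, and so $\int|\varphi_2|^2\,d\mu=0$. It follows that $E$ contains all but a null subset of the Bohr neighbourhood
$$
B_0=\{g:\operatorname{Re}\varphi_1(g)>\varphi_1(0)/2\}.
$$
Choose a Bohr neighbourhood $B$ with $B-B\subseteq B_0$, and let $g\in B$. As $B$ is not null, some $y\in B$ satisfies both $y\in E$ and $y-g\in E$. Thus $B\subseteq E-E$, which proves the lemma.
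\end{proof}

\begin{lemma}\label{structure}
Let $G$ be any topological group, and write $\TT_m=\TT_{\widehat G,m}$. There are integers $m_k\ge0$ and $\TT_{m_k}$-neighbourhoods $V_k$ ($k\in\N$) such that:
\begin{itemize}
\item[(i)] every neighbourhood in $G$ is a $\TT_{m_k}$-neighbourhood for some $k$;
\item[(ii)] the closure of $\{x:nx\in g+V_k\}$ is null whenever $g\in G$, $n\in\N$ and $m_k\nmid n$.
\end{itemize}
\end{lemma}

\begin{proof}
In this proof $B$ ranges over Bohr neighbourhoods. We first find integers $m_k$ satisfying (i) and $\TT_{m_k}$-neighbourhoods $U_k$ such that
\begin{equation}\label{avoid}
nB\not\subseteq U_k\quad\text{for all $B$ and all $n\in\N$ with $m_k\nmid n$}.
\end{equation}

\smallskip
{\sl Case 1}. Some neighbourhood $U$ contains no set $nB$ with $n\in\N$. Since $\TT_0$ is the topology of $G$, we can take $m_k=0$ and $U_k=U$ for all $k$.

\smallskip
{\sl Case 2}. Every neighbourhood contains some $nB$ with $n\in\N$. Then every neighbourhood contains a set $U+kB$, so it is a $\TT_k$-neighbourhood for some $k\in\N$.

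Fix $k$. Consider the integers $n$ for which $x\mapsto nx$ is continuous from the Bohr topology to $\TT_k$. They form a subgroup of $\Z$ containing $k$; let $m_k\ge1$ generate it. By this continuity, every $\TT_k$-neighbourhood contains a set $U+m_kB$, so it is a $\TT_{m_k}$-neighbourhood. This gives (i).

For $0<j<m_k$, multiplication by $j$ is not continuous in this sense. Intersecting finitely many $\TT_k$-neighbourhoods, we find one, $U'$, containing no $jB$ with $0<j<m_k$. Choose a $\TT_k$-neighbourhood $U_k$ with $U_k-U_k\subseteq U'$. Suppose that $nB\subseteq U_k$, where $n=lm_k+j$ and $0<j<m_k$. After shrinking $B$, we also have $lm_kB\subseteq U_k$. Then $jB\subseteq U'$, a contradiction. This proves \eqref{avoid}.

\smallskip
In either case, choose a symmetric $\TT_{m_k}$-neighbourhood $V_k$ with $(V_k)_{(9)}\subseteq U_k$. Let $A$ be the closure in (ii), so that $nA\subseteq g+(V_k)_{(2)}$. Choose a neighbourhood $U$ with $nU\subseteq V_k$. Then
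$$
n(A-A+A-A+U)\subseteq U_k.
$$
By \eqref{avoid} and Lemma~\ref{Folner}, $A$ is null.
\end{proof}

The last lemma is a finite form of the concentration argument in \cite{Gl}.

\begin{lemma}\label{colouring}
For each $r\in\N$ there is $M\ge2$ with the following property. For every colouring of $\Z^M$ with at most $r$ colours, there are $v,v'$ of the same colour such that $v'-v-(1,\dots,1)$ has fewer than $M/r$ non-zero coordinates, each of absolute value at most $M$.
\end{lemma}

\begin{proof}
Choose $M\ge2$ with $\exp(-M/(2r^2))<1/(3r)$, and give $Q=\{0,\dots,M\}^M$ the uniform probability measure. The set $\{0,\dots,M-1\}^M$ has measure greater than $1/3$. It therefore has a monochromatic subset $A$ of measure at least $1/(3r)$. The set $A'=A+(1,\dots,1)\subseteq Q$ has the same measure.

Let $f$ be the Hamming distance to $A$, let $e$ be its mean, and put $t=M/(2r)$. By the bounded differences inequality \cite{McD}, each of the events $f\le e-t$ and $f\ge e+t$ has measure at most $\exp(-2t^2/M)<1/(3r)$. Since $f=0$ on $A$, we get $e<t$. Some point of $A'$ then satisfies $f<e+t<M/r$, as required.
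\end{proof}

\section{Proof of Theorem \ref{construction}}\label{proof}

Since $X$ is countable, the $X$-topology is given by a symmetric subadditive function $\beta:G\to[0,\infty)$ with $\beta(0)=0$. If $X=0$, then $\beta=0$. Put $B_\varepsilon=\{x:\beta(x)\le\varepsilon\}$. After shrinking, we may assume that each $V_k$ is symmetric, and that $V_k+m_kG=V_k$ if $X=0$.

Fix a dense set $D$ of size at most $\tau$. For each $(d,r)\in D\times\N$ we have a \emph{density task}. If $X=0$, we also have a \emph{fixed point task}. List all tasks in a sequence of length at most $\tau$, and let $(d_\alpha,r_\alpha)$ be the pair belonging to task $\alpha$.

We recursively construct finite symmetric sets $C_\alpha\subseteq G$. In a sum of elements of these sets, a summand taken from $C_\alpha$ has \emph{weight} $1/r_\alpha$. Let $F_\alpha$ be the set of all sums of total weight less than $1$ that use only the sets $C_\gamma$ with $\gamma<\alpha$. It is symmetric, contains $0$, and has size less than $\tau$. (For finite $\alpha$ it is finite.) We require:
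\begin{itemize}
\item[($*_\alpha$)] if $k\le r_\alpha$ and $c$ is a sum of $\nu<r_\alpha$ elements of $C_\alpha$, then
$$
c\in m_kB_{\nu/r_\alpha}\qquad\text{or}\qquad c\notin F_\alpha+V_k.
$$
\end{itemize}
At step $\alpha$, write $d=d_\alpha$ and $r=r_\alpha$.

\smallskip
{\sl Density task}. Since $S$ is $\tau$-wide, there is $s\in S$ such that $\beta(s-d)<1/r$ and
$$
ns\notin nd+F_\alpha+V_k\quad\text{whenever }k\le r,\ |n|\le r,\ m_k\nmid n.
$$
Put $C_\alpha=\{s-d,\,d-s\}$. An element $c$ as in ($*_\alpha$) equals $n(s-d)$ with $|n|\le\nu$. The first alternative holds if $m_k\mid n$, and the second holds otherwise.

\smallskip
{\sl Fixed point task}. Here $X=0$, so every $B_\varepsilon$ equals $G$. Take $M$ from Lemma~\ref{colouring} for $r$. We choose $t_1,\dots,t_{M-1}\in S$ successively. Given $t_1,\dots,t_{j-1}$, define the finite set
$$
Z_j=\Bigl\{l_0d+\sum_{i<j}l_it_i:\ |l_0|,\dots,|l_{j-1}|\le2rM\Bigr\}.
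$$
By $\tau$-wideness, choose $t_j$ so that
\begin{equation}\label{generic}
nt_j\notin Z_j+F_\alpha+V_k\quad\text{whenever }k\le r,\ |n|\le2rM,\ m_k\nmid n.
\end{equation}
Put $t_M=d-t_1-\dots-t_{M-1}$. Let $C_\alpha$ consist of all sums $\sum_{j\le M}n_jt_j$ in which $|n_j|\le M$ and fewer than $M/r$ coefficients are non-zero.

An element $c$ as in ($*_\alpha$) has the form $\sum_{j\le M}n_jt_j$, where $|n_j|\le rM$ and at least one $n_j$ is zero. Rewrite it as
$$
c=n_Md+\sum_{j<M}(n_j-n_M)t_j.
$$
If $m_k$ divides every $n_j-n_M$, then it divides every $n_j$, because one of them is zero. In this case $c\in m_kG$. Otherwise, let $j$ be the largest index with $m_k\nmid n_j-n_M$. Then $(n_j-n_M)t_j\in c+Z_j+m_kG$. As $V_k+m_kG=V_k$, condition \eqref{generic} gives $c\notin F_\alpha+V_k$. So ($*_\alpha$) holds.

\smallskip
{\sl The topology}. Let $W_\varepsilon$ be the set of all sums of total weight less than $\varepsilon$, now using all the sets $C_\alpha$. Each $W_\varepsilon$ is symmetric, and $W_{\varepsilon/2}+W_{\varepsilon/2}\subseteq W_\varepsilon$. Therefore the sets $U+W_\varepsilon$, where $U$ is a neighbourhood in $G$ and $\varepsilon>0$, form a base at $0$ of a coarser group topology $\TT$. It is first countable if $G$ is.

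The density tasks show that $S$ meets $d+W_\varepsilon$ for all $d\in D$ and $\varepsilon>0$. Since $D$ is $\TT$-dense, so is $S$.

\smallskip
{\sl The topology is Hausdorff}. Let $x\ne0$. By the definition of a frame, there are $k$ and a symmetric $\TT_{X,m_k}$-neighbourhood $V$ such that
$$
x\notin V+V\qquad\text{and}\qquad V_{(3)}\subseteq V_k.
$$
Choose $0<\varepsilon\le1/(2k)$ with $m_kB_{2\varepsilon}\subseteq V$.

Suppose that $x$ lies in every $\TT$-neighbourhood. Then $x\in V+w$ for a sum $w$ of total weight less than $\varepsilon$. Choose $0<\delta\le\varepsilon$ smaller than the weight of each summand of $w$. We also have $x\in V+w'$ for a sum $w'$ of total weight less than $\delta$. No task contributes to both sums. Grouping summands by task, write
$$
w-w'=\sum_\alpha c_\alpha\in V+V,
$$
where $c_\alpha$ is a sum of $\nu_\alpha\ge1$ elements of $C_\alpha$ and $\sum_\alpha\nu_\alpha/r_\alpha<2\varepsilon\le1/k$. Thus $k<r_\alpha$ and $\nu_\alpha<r_\alpha$ for each task that occurs.

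Call $c_\alpha$ \emph{negligible} if $c_\alpha\in m_kB_{\nu_\alpha/r_\alpha}$. The sum of any collection of negligible terms lies in $m_kB_{2\varepsilon}\subseteq V$. Suppose that some term is not negligible, and take the one with the largest index $\alpha$. The other non-negligible terms add up to an element of $F_\alpha$. Hence
$$
c_\alpha\in F_\alpha+V_{(3)}\subseteq F_\alpha+V_k,
$$
contrary to ($*_\alpha$).

So all terms are negligible. Since $w$ is the sum of some of them, $w\in V$. Then $x\in V+V$, a contradiction. Thus $\TT$ is Hausdorff, and it is metrizable if $G$ is.

\smallskip
{\sl Extreme amenability}. Assume that $X=0$, and let $(G,\TT)$ act continuously on a non-empty compact Hausdorff space $Y$. Passing to a closed invariant subset, we may assume that the action is minimal.

Suppose that some $d\in D$ has no fixed point. By continuity and compactness, there are a finite open cover $O_1,\dots,O_q$ of $Y$ and a $\TT$-neighbourhood $N$ such that
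\begin{equation}\label{move}
\bigl((d+N)\cdot O_i\bigr)\cap O_i=\emptyset\qquad(i\le q).
\end{equation}
Choose $r\ge q$ with $W_{2/r}\subseteq N$. Let $\alpha$ be the fixed point task for $(d,r)$, with its elements $t_1,\dots,t_M$. Then $C_\alpha\subseteq N$.

Fix $y\in Y$, and colour each $v\in\Z^M$ by an index $i$ with $(\sum_jv_jt_j)\cdot y\in O_i$. Lemma~\ref{colouring} gives $v,v'$ of the same colour such that
$$
\sum_jv'_jt_j-\sum_jv_jt_j\in\sum_jt_j+C_\alpha=d+C_\alpha.
$$
This contradicts \eqref{move}.

Hence every $d\in D$ has a fixed point. Its set of fixed points is closed, and it is invariant because $G$ is abelian. By minimality it equals $Y$. As $D$ is dense, all of $G$ acts trivially on $Y$. This finishes the proof. \qed

\section{Questions}

Example~\ref{exres} suggests that a solution for larger groups has to take resolvability into account.

\begin{question}
Which countable subsets of an arbitrary abelian topological group are potentially dense? What is the answer for locally compact groups?
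\end{question}

\begin{question}
Can separability be omitted from the first assertion of Corollary~\ref{GP}?
\end{question}

A positive answer to the last question would strengthen the Prodanov--Stoyanov theorem in its full generality.

\begin{question}
Does every non-precompact abelian topological group have a closed non-precompact subgroup $H$ with a uniformly discrete subset that is potentially dense in $H$?
\end{question}

\begin{thebibliography}{99}

\bibitem{AHK} M. Ajtai, I. Havas and J. Koml\'os, \emph{Every group admits a bad topology}, in: Studies in Pure Mathematics, Birkh\"auser, 1983, 21--34.

\bibitem{ASTTW} O. Alas, M. Sanchis, M. Tkachenko, V. Tkachuk and R. Wilson, \emph{Irresolvable and submaximal spaces: homogeneity versus $\sigma$-discreteness and new ZFC examples}, Topology Appl. 107 (2000), 259--273.

\bibitem{DS} D. Dikranjan and D. Shakhmatov, \emph{Hewitt--Marczewski--Pondiczery type theorem for abelian groups and Markov's potential density}, Proc. Amer. Math. Soc. 138 (2010), 2979--2990.

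\bibitem{DSK} D. Dikranjan and D. Shakhmatov, \emph{A Kronecker--Weyl theorem for subsets of abelian groups}, Adv. Math. 226 (2011), 4776--4795.

\bibitem{DSM} D. Dikranjan and D. Shakhmatov, \emph{Final solution of Protasov--Comfort's problem on minimally almost periodic group topologies}, preprint, 2014.

\bibitem{EH} P. Erd\H os and A. Hajnal, \emph{On chromatic number of graphs and set-systems}, Acta Math. Acad. Sci. Hungar. 17 (1966), 61--99.

\bibitem{Fo} E. F\o lner, \emph{Generalization of a theorem of Bogolio\`uboff to topological abelian groups}, Math. Scand. 2 (1954), 5--18.

\bibitem{Ga} S. Gabriyelyan, \emph{Minimally almost periodic group topologies on countably infinite Abelian groups}, Proc. Amer. Math. Soc. 143 (2015), 1823--1829.

\bibitem{Gl} E. Glasner, \emph{On minimal actions of Polish groups}, Topology Appl. 85 (1998), 119--125.

\bibitem{Mar} A. A. Markov, \emph{On unconditionally closed sets}, Mat. Sbornik 18 (1946), 3--28.

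\bibitem{McD} C. McDiarmid, \emph{On the method of bounded differences}, in: Surveys in Combinatorics 1989, Cambridge Univ. Press, 148--188.

\bibitem{MT} J. Melleray and T. Tsankov, \emph{Generic representations of abelian groups and extreme amenability}, Israel J. Math. 198 (2013), 129--167.

\bibitem{Ni} J. W. Nienhuys, \emph{A solenoidal and monothetic minimally almost periodic group}, Fund. Math. 73 (1971), 167--169.

\bibitem{Pe} V. Pestov, \emph{Dynamics of Infinite-dimensional Groups}, University Lecture Series 40, Amer. Math. Soc., 2006.

\bibitem{PS} I. Prodanov and L. Stoyanov, \emph{Every minimal abelian group is precompact}, C. R. Acad. Bulgare Sci. 37 (1984), 23--26.

\bibitem{ZP} E. Zelenyuk and I. Protasov, \emph{Topologies on abelian groups}, Math. USSR-Izv. 37 (1991), 445--460.

\end{thebibliography}

\end{document}
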